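\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Supersingular genuine representations of covers of $SL_2$]{The supersingular genuine mod $p$ representations of the covering groups of $p$-adic $SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmx}{Theorem}
\newtheorem*{corx}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\It}{\widetilde{I}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ind}{ind}
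\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
Let $F$ be a nonarchimedean local field of residue characteristic $p$. Peskin divided the irreducible admissible genuine mod $p$ representations of the double cover of $SL_2(F)$ into principal series and supersingular representations, leaving the second class undetermined. We study that class for every $F$ and every nonsplit cover of degree prime to $p$. For $F=\QQ_p$ it has exactly $p+1$ members, which we construct. For $F\neq\QQ_p$ its classification is wild, and it remains wild after any finite number of relations is imposed. More precisely, finitely many finitely presented representations, each with a supersingular quotient of a given central character, have a family of common irreducible quotients indexed by the irreducible representations of a free group. The admissible members correspond to the finite-dimensional representations.
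\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Barthel and Livn\'e \cite{BL} reduced the study of irreducible mod $p$ representations of $GL_2(F)$ to that of the supersingular ones, and Abe, Henniart, Herzig and Vign\'eras \cite{AHHV} did the same for admissible representations of any reductive group. The supersingular representations themselves were found by Breuil \cite{Br} for $GL_2(\QQ_p)$ and by Abdellatif \cite{Ab} for $SL_2(\QQ_p)$.

For the double cover of $SL_2(F)$, with $F$ a $p$-adic field and $p$ odd, Peskin \cite{Pe} attached parameters to each irreducible admissible genuine representation. She proved that such a representation is either a principal series, with no supersingular parameter, or supercuspidal, with only supersingular parameters. She left open whether the second class is nonempty, whether admissibility is needed, and what the second class is, even for $F=\QQ_p$. Koziol and Peskin \cite{KP} extended the reduction to supercuspidals to the metaplectic group of any rank. The work closest to ours is that of Witthaus \cite{Wi}. He classified all irreducible genuine representations of the double cover of $GL_2(\QQ_p)$, and suggested that restriction should complete Peskin's classification over $\QQ_p$. These papers treat double covers only, and they do not construct admissible supersingular representations when $F\neq\QQ_p$.

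For the linear group $GL_2(F)$, much is known to go wrong when $F\neq\QQ_p$. Breuil and Pa\v{s}k\=unas \cite{BP} and Sheth \cite{Sh} constructed infinite families of supersingular representations when the residue degree exceeds one. Hu \cite{Hu}, Schraen \cite{Sc} and Wu \cite{Wu} showed that supersingular representations are not finitely presented. Nonadmissible irreducible representations were found by Le \cite{Le}, and for further fields in \cite{GLS}, \cite{LS} and \cite{Hua}. These constructions start from explicit diagrams, under restrictions on the weights and on $p$.

Here we complete the classification for all covers of $SL_2(\QQ_p)$, and show that over every other field no classification by finitely many relations is possible.

\subsection{Main Results}
Let $F$ be a nonarchimedean local field of any characteristic, with residue field of order $q=p^f$, and let $E$ be an algebraically closed field of characteristic $p$. Let $\Gt$ be a nonsplit topological central extension of $SL_2(F)$ by a finite group $\mu$ with a fixed embedding $\epsilon:\mu\to E^\times$. A representation is \textit{genuine} if $\mu$ acts by $\epsilon$. The cover has a nonzero invariant $c\in\ZZ/(q-1)$, defined in (\ref{eqn:c}). For the double cover, $c=(q-1)/2$.

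Let $\Kt_0$ and $\Kt_1$ represent the two conjugacy classes of maximal compact subgroups. Each has $q$ irreducible genuine representations, or \textit{weights}, $\sigma_0,\dots,\sigma_{q-1}$. The endomorphism algebra of $\ind_{\Kt_i}^{\Gt}\sigma_r$ is a polynomial ring $E[\cT]$, and we write $\pi_i(r,\lambda)$ for the cokernel of $\cT-\lambda$. Following \cite{Pe}, an irreducible quotient of $\pi_i(r,\lambda)$ is said to have the \textit{parameter} $(r,\lambda)$ with respect to $\Kt_i$. The parameter, and the quotient, are \textit{supersingular} if $\lambda=0$. The central character of a weight or of an irreducible representation is encoded by a \textit{sign} $\zeta=\pm1\in E$. An irreducible representation is \textit{supercuspidal} if it is not a subquotient of the parabolic induction of an irreducible representation of the covering torus $\Tt$.

\begin{thmx}[Classification theorem]\mbox{}
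\begin{enumerate}
\item Every smooth irreducible genuine representation of $\Gt$ has parameters with respect to $\Kt_0$ and $\Kt_1$. Either it is a principal series and none of them is supersingular, or it is supercuspidal and all of them are supersingular.
\item Let $F=\QQ_p$. There are exactly $p+1$ supersingular genuine representations $\pi_{r_0,r_1}$, indexed by the pairs
$$0\leq r_0,r_1\leq p-1,\qquad r_0+r_1\equiv c\pmod{p-1}.$$
They are admissible, with one-dimensional pro-$p$ Iwahori invariants. The only parameter of $\pi_{r_0,r_1}$ with respect to $\Kt_i$ is $(r_i,0)$.
\item Let $F\neq\QQ_p$. Let $P_1,\dots,P_n$ be finitely presented genuine representations, each having a supersingular irreducible quotient of sign $\zeta$, and let $\Gamma$ be a free group of finite rank. There is a fully faithful $E$-linear functor $\cV$ from $E[\Gamma]$-modules to smooth genuine representations of $\Gt$ such that:
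\begin{enumerate}
\item $\cV(M)$ is admissible if and only if $M$ is finite-dimensional;
\item $\cV(M)$ is irreducible if and only if $M$ is irreducible;
\item if $M$ is irreducible, then $\cV(M)$ is a quotient of every $P_k$, and it has every supersingular parameter of sign $\zeta$, with respect to both $\Kt_0$ and $\Kt_1$.
\end{enumerate}
\end{enumerate}
\end{thmx}

Part (1) contains Peskin's theorem. It is proved by adapting arguments of \cite{BL}, and it serves as preparation for (2) and (3), which are the point of the paper.

For the double cover, (2) is the counterpart for $SL_2$ of Witthaus's result. We also show that the modules $\pi_i(r,0)$ over $\QQ_p$ have length $2d$, where $d$ is the order of $2c$ in $\ZZ/(p-1)$ (Corollary \ref{cor:length}).

Part (3) with $n=1$ says that any finite set of relations which holds in one supersingular representation holds in a wild family of them. For general $n$ it says that finite sets of relations taken from different supersingular representations can always be satisfied in a single irreducible admissible one. The central character is the only obstruction.

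\begin{corx}[Corollary \ref{cor:final}]
Every supersingular parameter belongs to an irreducible admissible representation. If $F\neq\QQ_p$, a single irreducible admissible representation can contain all weights of a given sign with arbitrarily large multiplicities. All smooth irreducible genuine representations of $\Gt$ are admissible if and only if $F=\QQ_p$.
\end{corx}

For $F\neq\QQ_p$ we do not determine which smaller sets of parameters occur. The hypothesis $c\neq0$ is used throughout, and we make no claim about the linear group.

\subsection{Plan of the paper}
Sections \ref{sec:prelim}--\ref{sec:ps} set up the Hecke operators and prove (1). The remaining parts rest on four points.

\begin{enumerate}
\item[(i)] \textit{Half-trees} (\S\ref{sec:qp}). Over $\QQ_p$, gluing two weights along a line gives a representation which is the sum of two uniserial modules, one for each half of the tree. Such modules were used for $GL_2(\QQ_p)$ by Emerton \cite{Em} and Pa\v{s}k\=unas \cite{Pa2}.
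\item[(ii)] \textit{New relations} (\S\ref{sec:relations}). For $F\neq\QQ_p$ we prove the genuine analogue of the theorem of Hu, Schraen and Wu. Thus a supersingular representation acquires new relations arbitrarily far out in the tree.
\item[(iii)] \textit{Common quotients} (\S\ref{sec:common}). For $F\neq\QQ_p$, the compact inductions of any two weights of the same sign are subquotients of each other. This lets us merge supersingular representations.
\item[(iv)] \textit{Deformation of the gluing} (\S\ref{sec:families}). We glue injective representations of $\Kt_0$ and $\Kt_1$, as in \cite{Pa1} and \cite{BP}. We then introduce a multiplicity space with operators on it, an idea which goes back to \cite{Le}. The operators are inserted into the relations supplied by (ii), so no explicit diagram is needed.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic definitions}

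\subsubsection{The base field}
Let $\OF$ be the ring of integers of $F$, $\varpi$ a uniformizer and $\kk$ the residue field. We write $\bar a$ for the reduction of $a\in\OF$ and $[\lambda]$ for the Teichm\"uller lift of $\lambda\in\kk$. Fix an embedding $\kk\subset E$. In $G=SL_2(F)$, put
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad h(x)=\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix},\quad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Let $U=u(F)$ and $U_m=u(\varpi^m\OF)$, and define $\Ub$ and $\Ub_m$ likewise. Let $T=h(F^\times)$ and $T(1)=h(1+\varpi\OF)$. Put $K_0=SL_2(\OF)$ and $K_1=\Pi K_0\Pi^{-1}$, where $\Pi=\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$. The Iwahori subgroup $I=K_0\cap K_1$ has pro-$p$ Sylow subgroup $I(1)=U_0T(1)\Ub_1$. Indices referring to $K_0$ and $K_1$ are read modulo $2$.

\subsubsection{The covering group}
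Let $\Gt$, $\mu$, $\epsilon$ be as in the introduction, so that $|\mu|$ is prime to $p$. This setting loses nothing. On an irreducible representation of an arbitrary finite central extension, the kernel acts by a character, and we may divide by the kernel of that character. If the resulting extension splits, we are dealing with a representation of $G$.

A tilde denotes preimage in $\Gt$. The action on the Bruhat--Tits tree gives \cite{Se}
$$G=K_0*_IK_1,\qquad \Gt=\Kt_0*_{\It}\Kt_1 .$$

\subsubsection{Splittings}
Pro-$p$ subgroups of $G$ lift uniquely to $\Gt$, so we regard $U$, $\Ub$ and $I(1)$ as subgroups of $\Gt$. The abelianization and the Schur multiplier of $SL_2(\kk)$ are $p$-groups. Hence $H^1(K_i,\mu)=H^2(K_i,\mu)=0$, and the cover splits uniquely over each $K_i$. Let $j_0,j_1:SL_2(\OF)\to\Gt$ be the homomorphisms lifting $g\mapsto g$ and $g\mapsto\Pi g\Pi^{-1}$. Put
$$w_i=j_i(w),\qquad h_i(a)=j_i(h([a]))\quad(a\in\kk^\times),\qquad t=w_0w_1 .$$
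Then $t$ lifts $h(\varpi)$, and $h_0(a)h_1(a)\in\mu$. Define $c\in\ZZ/(q-1)$ by
\begin{equation}\label{eqn:c}
\epsilon(h_0(a)h_1(a))=a^c .
\end{equation}
If $c$ were zero, the two splittings would agree on $I$ and would split $\Gt$. Thus $c\neq0$. Let $d$ be the order of $2c$. Since $w_i$ inverts $h_i(a)$, on any genuine representation we have
\begin{equation}\label{eqn:comm}
h_0(a)\,t=a^{-2c}\,t\,h_0(a).
\end{equation}

Composing $\Gt\to G$ with conjugation by $\Pi$ exchanges $j_0$ and $j_1$ and preserves $c$. This is what we mean by \textit{symmetry}.

\subsubsection{Conventions on representations}
Representations of subgroups containing $\mu$ are always smooth and genuine. We write $\langle v\rangle$ for the $\Gt$-subrepresentation generated by $v$, and $\Kt_iW$ for the span of the $\Kt_i$-translates of a subspace $W$. A nonzero smooth representation of a pro-$p$ group has a nonzero fixed vector, and $V$ is admissible if and only if $V^{I(1)}$ is finite-dimensional.

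The element $h_0(-1)$ is central and has order prime to $p$. A representation has \textit{sign} $\zeta$ if this element acts by $\zeta$. When $p=2$ there is only one sign.

\subsection{Diagrams and the tree}
Let $x_m$ be the vertex fixed by $U_m$ and $\Ub_{-m}$, and let $e_m$ be the edge $\{x_{m-1},x_m\}$. Then $K_0$, $K_1$, $I$ are the stabilizers of $x_0$, $x_{-1}$, $e_0$, and $tx_m=x_{m+2}$.

A \textit{diagram} $D$ (cf.\ \cite{Pa1}) consists of finite-dimensional representations $D_i$ of $\Kt_i$, $i=0,1$, with a common $\It$-subrepresentation $D_I$. Put
$$H(D)=\operatorname{coker}\Big(\ind_{\It}^{\Gt}D_I\to\ind_{\Kt_0}^{\Gt}D_0\oplus\ind_{\Kt_1}^{\Gt}D_1\Big),$$
where the map is the difference of the two inclusions. A map $H(D)\to V$ is a pair of $\Kt_i$-maps $D_i\to V$ which agree on $D_I$.

Translation attaches a space $D_x$ to each vertex and a space $D_e$ to each edge, and $H(D)$ is their amalgamated sum. Adjoining a vertex $x$ to a subtree along an edge $e$ enlarges the amalgamated sum over that subtree, with quotient $D_x/D_e$. So the two halves of the tree on either side of $e_0$ give $\It$-stable subspaces with
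$$H(D)=H^++H^-,\qquad H^+\cap H^-=D_I,\qquad D_0\subset H^+ .$$

Put $H^+_{-1}=D_I$. For $m\geq0$, let $H^+_m$ be the sum of the $D_x$ with $x$ in the positive half and at distance at most $m$ from $x_0$. The group $U_0/U_m$ acts simply transitively on those at distance exactly $m$. Therefore
\begin{equation}\label{eqn:graded}
H^+_m/H^+_{m-1}\cong\Ind_{U_m}^{U_0}Q_m,\qquad Q_m=D_{x_m}/D_{e_m},\qquad Q_{m+2}=tQ_m .
\end{equation}
In particular, the natural map
\begin{equation}\label{eqn:nu}
\nu:\Ind_{U_2}^{U_0}(tH^+)\to H^+
\end{equation}
is bijective from the $m$-th graded piece to the $(m+2)$-th for all $m\geq0$. Its kernel and cokernel are therefore finite-dimensional.

\subsection{Finite systems of equations}
A representation is \textit{finitely presented} if it is defined by finitely many generators, each fixed by a specified open subgroup of $I(1)$, and finitely many linear relations with coefficients in $E[\Gt]$.

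\begin{lem}\label{lem:record}
Let finitely many vectors $y_k\in V$ and elements $\alpha_k\in E[\Gt]$ be given. There is a finite-dimensional $\It$-stable subspace $W\subset V$, containing the $y_k$ and the $\alpha_ky_k$, with the following property. If two $\Kt_i$-maps $\Kt_iW\to V'$, $i=0,1$, have the same restriction $\iota$ to $W$, then $\iota(\alpha_ky_k)=\alpha_k\iota(y_k)$ for all $k$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:record}]
Write each group element occurring in $\alpha_k$ as a word in $\Kt_0$ and $\Kt_1$. Let $W$ contain every vector met while applying these words to $y_k$, one letter at a time.
\end{proof}

We say that such a $W$ \textit{records} the linear equations among the vectors $\alpha_ky_k$.

\section{Weights and genuine spherical Hecke algebras}\label{sec:weights}

\subsection{Weights}
An \textit{eigenvector} of $V$ is a nonzero $y\in V^{I(1)}$ on which $\It$ acts by a character. The eigenvectors span $V^{I(1)}$. The \textit{type} of $y$ is the pair $(r_0,r_1)$ of residues modulo $q-1$ with $h_i(a)y=a^{r_i}y$. By (\ref{eqn:c}),
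\begin{equation}\label{eqn:type}
r_0+r_1=c,\quad\text{so $r_0$ and $r_1$ are never both zero.}
\end{equation}
Define Hecke operators on $V^{I(1)}$ by
$$S_i=\sum_{\lambda\in\kk}j_i(u([\lambda])w),\qquad Z=S_0S_1=\sum_{u\in U_0/U_2}ut .$$
The last formula defines $Z$ on all of $V^{U_0}$. There $Z$ commutes with $T(1)$ and satisfies the relation (\ref{eqn:comm}) in place of $t$.

For $0\leq r\leq q-1$ with base $p$ digits $r^{(l)}$, let $\sigma_r=\bigotimes_l(\Sym^{r^{(l)}}E^2)^{Fr^l}$. Through $j_i$ and $\epsilon$, these are the weights of $\Kt_i$. We use the following standard facts about $SL_2(\kk)$; see \cite{CL} or \cite[\S3]{Pa1}.

\begin{lem}\label{lem:finite}\mbox{}
\begin{enumerate}
\item $\sigma_r^{I(1)}$ is a line $Ev$, and $h_i(a)v=a^rv$. There is a basis $(v^{(m)})$ of $\sigma_r$, indexed by the $m\geq 0$ whose digits are at most those of $r$, such that $j_i(u([\lambda])w)v=\sum_m\lambda^mv^{(m)}$. These $q$ translates of $v$ span $\sigma_r$. We have $S_iv=0$ if $r<q-1$, and $S_iv=-v$ if $r=q-1$.
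\item Let $y$ be an eigenvector with $r_i=r$, where $0\leq r\leq q-2$. If $S_iy\neq0$, then $S_iy$ is an eigenvector with $r_i=-r$, and it generates the weight $\sigma_{q-1-r}$ of $\Kt_i$. If $r\neq0$, then $S_i^2y=0$. If $r=0$, then $S_i^2y=-S_iy$, and $y+S_iy$ is fixed by the image of $j_i$.
\end{enumerate}
\end{lem}

A \textit{weight vector} is a nonzero $I(1)$-fixed vector in a weight. A vector $y\in V^{I(1)}$ is \textit{finite} if it lies in a finite-dimensional space stable under $S_0$ and $S_1$. It is \textit{nilpotent} if all sufficiently long alternating products of $S_0$ and $S_1$ kill it. Finite vectors form a subspace, and nilpotent vectors are finite by Lemma \ref{lem:finite} (2). We call $V$ \textit{nilpotent} if every vector of $V^{I(1)}$ is nilpotent, or equivalently if $Z$ is locally nilpotent on $V^{I(1)}$.

\subsection{Compact inductions of weights}
Let $\tau=\sigma_r$ be a weight of $\Kt_i$ and put $X_\tau=\ind_{\Kt_i}^{\Gt}\tau$. Let $v_0\in\tau\subset X_\tau$ be a weight vector, and put $v_m=S_{i+m}v_{m-1}$ for $m\geq1$.

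\begin{prop}\label{prop:X}\mbox{}
\begin{enumerate}
\item The $v_m$ form a basis of $X_\tau^{I(1)}$.
\item $X_\tau$ has no nonzero finite vector. A map $X_\tau\to V$ is injective unless the image of $v_0$ is finite.
\item $\End_{\Gt}(X_\tau)$ is a polynomial ring $E[\cT]$, where $\cT v_0=v_{2d}$ if $r\neq0$ and $\cT v_0=v_{2d-1}+v_{2d}$ if $r=0$. We have $\cT v_m=v_{m+2d}$ for $m\geq1$. The map $\cT$ is injective and not surjective.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:X}]
By symmetry take $i=0$.

(1) The vertices $x_{2l}$, $l\in\ZZ$, represent the $I(1)$-orbits on $\Gt/\Kt_0$. The stabilizer of each acts on its fibre through a Sylow $p$-subgroup of $SL_2(\kk)$. So each orbit supports exactly one line of invariants. For $l\geq0$, the vector $v_{2l}=\sum_{u\in U_0/U_{2l}}ut^lv_0$ is nonzero and is supported on the orbit of $x_{2l}$. The vector $v_{2l+1}$ is supported on the orbit of $x_{-2l-2}$, and it is nonzero because $S_0v_{2l+1}=v_{2l+2}$.

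(2) We have $S_{m+1}v_m=v_{m+1}$ and $S_mv_m\in Ev_m$. If $y\neq0$ is an invariant vector with top term $v_m$, then applying $S_{m+1},S_{m+2},\dots$ in turn raises the top index each time. So $y$ is not finite. The image of $S_0$ lies in $E[Z]v_0$, so every nonzero subrepresentation contains a nonzero element of $E[Z]v_0$. In the quotient, the images of the $v_m$ span a finite-dimensional space.

(3) The vector $v_{2l}$ has the type of $v_0$ exactly when $d\mid l$. Hence $\cT$ exists, by Lemma \ref{lem:finite} (2) and Frobenius reciprocity. If $r=0$, then $v_{2d-1}$ has type $(0,c)$ and lies in the image of $S_1$, so $S_1v_{2d-1}=0$. The formula for $\cT v_m$ follows in both cases. Thus $\cT$ is injective on invariants, hence injective. A preimage of $v_0$ would then be invariant, and there is none.

Decompose $X_\tau|_{\Kt_0}$ by distance from $x_0$. A nonzero map from $\tau$ to the summand at distance $2l>0$ sends $v_0$ to some $y=av_{2l-1}+bv_{2l}$ with $S_0y\in Ey$. Suppose $a\neq0$. As $S_0y\in Ev_{2l}$, we get $S_0y=0$. This forces $S_0v_{2l}=-v_{2l}$, $a=b$ and $r=0$. If instead $a=0$, then $r\neq0$ by Lemma \ref{lem:finite} (2). In both cases $y$ is unique up to a scalar and $d\mid l$. So the powers of $\cT$ form a basis of the endomorphism algebra.
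\end{proof}

For the double cover, $d=1$ and $\cT$ is a nonzero multiple of the generator used in \cite{Pe}. By (3), the modules $\pi_i(r,0)$ are nonzero, and for any map $\phi:X_\tau\to V$,
\begin{equation}\label{eqn:nil}
\phi(v_0)\text{ is nilpotent}\iff\phi\circ\cT^m=0\text{ for some }m .
\end{equation}

\subsection{Recognizing compact inductions}
Define the \textit{class} of the weight $\sigma_r$ of $\Kt_i$ to be $r-ic\in\ZZ/(q-1,2c)$. A weight of class $s$ has sign $(-1)^s$.

\begin{lem}\label{lem:smooth}
Let $y\in V^{U_0}$.
\begin{enumerate}
\item If $V$ is nilpotent, then a power of $Z$ kills $y$.
\item If $y$ is not $E[Z]$-torsion and $h_0(a)y=a^sy$ for all $a$, then $V$ contains $X_\tau$ for some weight $\tau$ of class $s$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Suppose $y'$ is fixed by $J_m=U_0T(1)\Ub_m$, with $m\geq2$. Then $ty'$ is fixed by $U_2T(1)\Ub_{m-1}$, whose cosets in $J_{m-1}$ are represented by $U_0/U_2$. So $Zy'$ is fixed by $J_{m-1}$. Consequently, a high power of $Z$ sends any $U_0T(1)$-fixed vector into $V^{I(1)}$.

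Let $L$ be the $E[Z]$-module generated by the finite set $T(1)y$. If no power of $Z$ kills $y$, then for large $m$ the space $Z^mL$ is nonzero and $Z$ is injective on it. A nonzero $T(1)$-fixed vector in it shows that $V$ is not nilpotent. This gives (1).

For (2), choose a nonzero polynomial $P$ such that $P(Z^d)$ kills the torsion of $L$. Then $P(Z^d)L$ is nonzero, torsion-free and stable under $T(1)$ and $h_0(\kk^\times)$. It contains a nonzero $T(1)$-fixed vector $y'$ on which $h_0(\kk^\times)$ acts by a character, with exponent congruent to $s$ modulo $2c$. For large $m$, the vector $Z^my'$ is the image of an eigenvector under $S_0$, so it generates a weight of class $s$. It is not finite, and Proposition \ref{prop:X} (2) applies.
\end{proof}

\begin{lem}\label{lem:depth}
Let $D$ be a diagram.
\begin{enumerate}
\item A $U_0$-fixed vector of $H^+$ outside $D_I$ is not $E[Z]$-torsion.
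\item An $I(1)$-fixed vector of $H(D)$ outside $D_0+D_1$ is not finite.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:depth}]
(1) By (\ref{eqn:nu}), $Z$ sends a $U_0$-fixed vector of $H^+_m\setminus H^+_{m-1}$ into $H^+_{m+2}\setminus H^+_{m+1}$, for $m\geq0$.

(2) Define the level of a vertex to be its distance from the nearer end of $e_0$. Let $H_m$ be the sum of the $D_x$ of level at most $m$. For $m\geq1$, $H_m/H_{m-1}$ is a direct sum indexed by the vertices of level $m$. Let $y\in H_m\setminus H_{m-1}$ be invariant, with $m\geq1$. By symmetry we may assume it has a nonzero component on the side of $x_{-1}$.

The $q$ terms of $S_0$ move the level $m$ vertices on that side onto $q$ disjoint sets of level $m+1$ vertices on the side of $x_0$. They move all other vertices of level at most $m$ to level at most $m$. So $S_0y\in H_{m+1}\setminus H_m$. Repeating the argument gives infinitely many independent vectors.
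\end{proof}

\section{Nonsupercuspidal representations of $\Gt$}\label{sec:ps}

Let $\rho$ be an irreducible representation of $\Tt$. The central pro-$p$ group $T(1)$ acts trivially on it. The group $\Tt/T(1)$ is finite modulo the central subgroup generated by $t^d$, so $\rho$ is finite-dimensional. By (\ref{eqn:comm}) it has dimension $d$. It is determined by the scalar $\rho(t^d)$ and by the exponents of $h_0(\kk^\times)$, which form a coset modulo $2c$. Put $\Bb=\Tt\Ub$. The representations $\Ind_{\Bb}^{\Gt}\rho$ are the \textit{principal series}.

\begin{prop}\label{prop:ps}\mbox{}
\begin{enumerate}
\item $\Ind_{\Bb}^{\Gt}\rho$ is irreducible and admissible, has no nilpotent eigenvector, and determines $\rho$.
\item Let $A\subset V^{I(1)}$ be a nonzero finite-dimensional space, stable under $\It$ and $Z$, on which $Z$ is invertible. Then $V$ contains a principal series.
\end{enumerate}
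\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:ps}]
(1) For $a\in\rho$, let $\phi_a$ be the function supported on $\Bb U_0=\Bb I(1)$ with value $a$ on $U_0$. Then $Z\phi_a=\phi_{\rho(t)a}$. The translates $ut^m\phi_a$, with $u\in U$, span the functions supported in $\Bb U$. So the space $A_0$ of all $\phi_a$ generates the induced representation.

There are two double cosets in $\Bb\backslash\Gt/I(1)$, and $A_1=S_1A_0$ is supported on the second. Counting dimensions, the invariants are $A_0\oplus A_1$, and each $S_i:A_{1-i}\to A_i$ is bijective. By Lemma \ref{lem:finite} (2), $S_i$ preserves $A_i$ and kills the eigenvectors in $A_i$ with $r_i\neq0$. Thus $A_0$ is the image of $Z$, and this recovers $\rho$.

Let $y=y_0+y_1$ be an eigenvector, with $y_i\in A_i$. By (\ref{eqn:type}) we can choose $i$ with $r_i\neq0$, so that $S_iy=S_iy_{1-i}$. If this vanishes, then $y=y_i$ and $S_{1-i}y\neq0$. Hence $S_0y$ or $S_0S_1y$ is a nonzero element of $A_0$, and $y$ is not nilpotent. Moreover every nonzero subrepresentation meets $A_0$. It then contains $A_0$, because $\rho$ is irreducible.

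(2) This is a form of Emerton's adjunction for ordinary parts \cite{Em2}. Letting $t$ act by $Z$ makes $A$ a representation $\rho$ of $\Tt$, which we may assume irreducible. Consider the two maps from $\ind_{\It}^{\Gt}\rho$ which send $[g,a]$ to $g\phi_a$ and to $ga\in V$. Both kill the translates of the elements
$$[1,\rho(t)a]-\sum_{u\in U_0/U_2}[ut,a].$$
It suffices to show that these translates span the kernel of the first map.

Identify $g\It$ with the edge oriented from $gx_{-1}$ to $gx_0$. The displayed relation replaces an oriented edge by its $q^2$ successors two steps ahead. Modulo these relations, any element can be moved onto the edges which point away from $x_{-1}$ and start at one fixed large even distance from it. The functions $g\phi_a$ attached to distinct such edges have disjoint supports. So the first map is injective on elements of this form.
\end{proof}

\begin{thm}\label{thm:dichotomy}
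An irreducible representation $\pi$ is either a principal series or nilpotent, and not both. It has parameters with respect to each $\Kt_i$. In the first case none of them is supersingular. In the second case all of them are supersingular, and $\pi$ is supercuspidal.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By Proposition \ref{prop:X} (3), $X_\tau$ is reducible, so it does not embed in $\pi$. Hence all weight vectors of $\pi$ are finite. For any eigenvector $y$, each $S_iy$ is zero or a weight vector, so $y$ is finite too. If $\pi$ is not nilpotent, Proposition \ref{prop:ps} (2) therefore shows that it is a principal series.

Each $\Kt_i$ has a weight $\tau$ with $\Hom_{\Gt}(X_\tau,\pi)\neq0$. For a principal series, these spaces are finite-dimensional, and $\cT$ is injective on them by (\ref{eqn:nil}). For nilpotent $\pi$, the operator $\cT$ is locally nilpotent on them, again by (\ref{eqn:nil}). The remaining assertions follow from Proposition \ref{prop:ps} (1).
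\end{proof}

\section{Supersingular representations when $F=\QQ_p$}\label{sec:qp}

In this section $F=\QQ_p$. Note that $p$ is odd, since $c\neq0$. Let $0\leq r_0,r_1\leq p-1$ with $r_0+r_1\equiv c\pmod{p-1}$. Then $\It$ acts by the same character on the invariant lines of the weight $\sigma_{r_0}$ of $\Kt_0$ and the weight $\sigma_{r_1}$ of $\Kt_1$. Identifying both lines with a line $Ev$ gives a diagram $D$. Put $\pi_{r_0,r_1}=H(D)$.

\begin{thm}\label{thm:qp}
We have $\pi_{r_0,r_1}^{I(1)}=Ev$. The representations $\pi_{r_0,r_1}$ are irreducible, admissible, supersingular and pairwise nonisomorphic, and every supersingular representation is one of them.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:qp}]
By Lemma \ref{lem:finite} (1), the $U_m$-translates of the line $D_{e_{m+1}}$ span $D_{x_m}$, which contains $D_{e_m}$. By induction, this line generates $H^+_m$ under $U_0$. Since $E[[U_0]]$ is a power series ring in one variable, $H^+_m$ is uniserial. Hence $(H^+)^{U_0}=Ev$, and $(H^+/Ev)^{U_0}$ has dimension at most one. By symmetry, $(H^-)^{\Ub_1}=Ev$.

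As $c\neq0$, we may assume by symmetry that $r_0>0$. Then $\sigma_{r_0}/Ev$ is nonzero, so it contains $(H^+/Ev)^{U_0}$. Let $y=y^++y^-$ be $I(1)$-invariant, with $y^\pm\in H^\pm$. We have
$$H(D)/Ev=H^+/Ev\oplus H^-/Ev$$
as $\It$-representations, so $y^+\in\sigma_{r_0}$. In particular $\Ub_1$ fixes $y^+$. It then fixes $y^-$, so $y^-\in Ev$. Thus $y\in\sigma_{r_0}^{I(1)}=Ev$.

Since $v$ generates $\pi_{r_0,r_1}$, this representation is irreducible and admissible, and $\sigma_{r_i}$ is its only weight for $\Kt_i$. One of the $r_i$ differs from $p-1$, so $v$ is nilpotent.

Next we show that an eigenvector $y$ of any representation with $S_iy\in Ey$ generates a weight of $\Kt_i$. If $S_iy\neq0$, this is Lemma \ref{lem:finite} (2). Suppose $S_iy=0$, and represent the $i$-th entry of the type of $y$ by $r\in[0,p-2]$. The quotient of $\Ind_{\It}^{\Kt_i}(Ey)$ by the weight generated by $S_i(1\otimes y)$ has dimension $(p+1)-(p-r)=r+1$ and maps onto $\sigma_r$. So it equals $\sigma_r$, and $y$ generates this weight. It follows that
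\begin{equation}\label{eqn:common}
S_0y,\ S_1y\in Ey\quad\Longrightarrow\quad\langle y\rangle\cong\pi_{r_0,r_1}\text{ for some }(r_0,r_1).
\end{equation}
Finally, every supersingular representation contains such a $y$. Indeed, start from any eigenvector. If some $S_i$ does not kill it, apply $S_i,S_{i+1},\dots$ in turn and take the last nonzero vector.
\end{proof}

\begin{cor}\label{cor:length}
For $F=\QQ_p$, each $\pi_i(r,0)$ has length $2d$, and all its constituents are supersingular.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:length}]
Consider the filtration $\langle v_0\rangle\supset\dots\supset\langle v_{2d-1}\rangle\supset\langle\cT v_0\rangle$ of $X_\tau$. By Proposition \ref{prop:X} (2), $\langle v_m\rangle$ is the compact induction of the weight of $\Kt_{i+m}$ generated by $v_m$. Each graded piece is obtained from it by prescribing the eigenvalue of $S_{i+m+1}$ on $v_m$. This eigenvalue is $0$, except at the last step when $r=0$. In that case it is $-1$, and the corresponding entry of the type is zero. In both cases the graded piece maps onto some $\pi_{r_0,r_1}$, and it is irreducible by (\ref{eqn:common}).
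\end{proof}

\section{Relations in supersingular representations}\label{sec:relations}

In \S\S\ref{sec:relations}--\ref{sec:families} we assume that $F\neq\QQ_p$. The next proposition is the analogue of results of \cite{Hu}, \cite{Sc} and \cite{Wu} for $GL_2(F)$. In characteristic $p$ the argument is Hu's.

\begin{prop}\label{prop:notfp}
A nonzero representation of the form $H(D)$ is not nilpotent.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:notfp}]
There is no nonzero finite-dimensional genuine representation. Indeed, its kernel would be open and normal, so it would contain $U$ and $\Ub$, and hence the images of $j_0$ and $j_1$. This contradicts $c\neq0$. Thus $Q_0$ or $Q_1$ is nonzero in (\ref{eqn:graded}).

Suppose that $H(D)$ is nilpotent. By Lemmas \ref{lem:smooth} (1) and \ref{lem:depth} (1), the space $(H^+)^{U_0}$ lies in $D_I$, and $Z$ is nilpotent on it.

\textit{Case 1: $F$ has characteristic $p$.} Then $F=\kk((\varpi))$, and $A_m=u(\kk+\kk\varpi+\dots+\kk\varpi^{2m-1})$ is a subgroup complementary to $U_{2m}$ in $U_0$. Extend $Z$ to $H^+$ by $\hat Z=\sum_{u\in A_1}ut$, so that $\hat Z^m=\sum_{u\in A_m}ut^m$.

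We claim that every $y\in H^+$ is killed by a power of $\hat Z$. Argue by induction on the least power of the augmentation ideal of $U_0$ which kills $y$. For large $m$, the operator $\hat Z^m$ kills the finitely many vectors $(u-1)y$, $u\in U_0$. Then $\hat Z^my$ is fixed by $U_{2m}$ and by $A_m$, so it lies in $(H^+)^{U_0}$. This proves the claim. But by (\ref{eqn:nu}), no power of $\hat Z$ kills a vector of the nonempty set $H^+\setminus D_I$.

\textit{Case 2: $\delta=[F:\QQ_p]\geq2$.} Let $\Lambda=E[[U_0]]\cong E[[Y_1,\dots,Y_\delta]]$, with maximal ideal $\mathfrak m$. Linear duality is an anti-equivalence between admissible representations of $U_0$ and finitely generated $\Lambda$-modules. It sends $\mathcal C=C^\infty(U_0,E)$ to $\Lambda$. Since $H^+$ is admissible for $U_0$, its dual $\mathcal N$ is finitely generated.

There is a constant $b$ such that $U_{m+b}$ acts trivially on $H^+_m$ for all $m$. Also $\dim H^+_m\geq q^{m-1}$ for $m\geq1$, by (\ref{eqn:graded}). Hence, for some real $C>0$ and all large $l$,
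$$\dim\mathcal N/\mathfrak m^{\delta p^l}\mathcal N\ \geq\ \dim\mathcal N/(Y_1^{p^l},\dots,Y_\delta^{p^l})\mathcal N\ =\ \dim(H^+)^{u(p^l\OF)}\ \geq\ Cp^{l\delta}.$$
So $\mathcal N$ has Krull dimension $\delta$, and
$$\mathcal H:=\Hom_{U_0}(\mathcal C,H^+)=\Hom_\Lambda(\mathcal N,\Lambda)\neq0 .$$

Because $\delta\geq2$, both $\Hom_\Lambda(-,\Lambda)$ and $\Ext^1_\Lambda(-,\Lambda)$ vanish on modules of finite length. So every $\xi\in\mathcal H$ factors through the map $\nu$ of (\ref{eqn:nu}). That is,
$$\xi(\phi)=\sum_{u\in U_0/U_2}u\,\xi'(u^{-1}\phi)$$
for some $U_2$-map $\xi':\mathcal C\to tH^+$. As a $U_2$-representation, $\mathcal C$ is a sum of $q^2$ copies of $C^\infty(U_2,E)$. Identify $U_2$ with $U_0$ by conjugation by $t$. Then the restriction of $t^{-1}\xi'$ to each copy is an element of $\mathcal H$.

Let $L_m=\sum_{\xi\in\mathcal H}\xi(\mathcal C^{U_{2m}})$. Taking $\phi$ constant, and then $\phi$ fixed by $U_{2m+2}$, we obtain
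$$L_0\subset ZL_0,\qquad L_{m+1}\subset E[U_0]\,tL_m .$$
As $Z$ is nilpotent on $(H^+)^{U_0}\supset L_0$, we get $L_0=0$. Then every $L_m$ is zero, contradicting $\mathcal H\neq0$.
\end{proof}

Let $\pi$ be supersingular and let $v\in\pi$ be an eigenvector. Put
\begin{equation}\label{eqn:balls}
B_{-1}=Ev,\qquad B_m=\Kt_mB_{m-1}\quad(m\geq0).
\end{equation}
These finite-dimensional spaces exhaust $\pi$. For $m\geq1$, let $D^{(m)}$ be the diagram formed by the $\Kt_m$-representation $B_m$ and the $\Kt_{m+1}$-representation $B_{m-1}$, glued along $B_{m-1}$. Then $H(D^{(m)})$ is generated by $v$ and maps onto $\pi$. The new relations at step $m$ form the $\Kt_{m+1}$-representation
$$R_m=\ker\Big(\Ind_{\It}^{\Kt_{m+1}}(B_m/B_{m-1})\to B_{m+1}/B_{m-1}\Big).$$

\begin{cor}\label{cor:relations}
Each $H(D^{(m)})$ contains $X_\tau$ for some weight $\tau$. Moreover $R_m\neq0$ for infinitely many $m$.
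\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:relations}]
By Proposition \ref{prop:notfp}, the kernel of $H(D^{(m)})\to\pi$ is nonzero. A weight vector in it lies outside $B_m$, so it is not finite by Lemma \ref{lem:depth} (2). The first assertion follows from Proposition \ref{prop:X} (2).

Suppose that $R_l=0$ for all $l\geq m$. Define $B'_l\subset H(D^{(m)})$ by the recursion (\ref{eqn:balls}). The map $B'_l\to B_l$ is bijective for $l\leq m$. If it is bijective for $l-1$ and $l$, where $l\geq m$, then the surjections
$$\Ind_{\It}^{\Kt_{l+1}}(B_l/B_{l-1})\to B'_{l+1}/B'_{l-1}\to B_{l+1}/B_{l-1}$$
have injective composite, so it is bijective for $l+1$. Thus $H(D^{(m)})\cong\pi$, a contradiction.
\end{proof}

\section{Common quotients}\label{sec:common}

\subsection{Subquotients of compact inductions}

\begin{prop}\label{prop:connect}
If the weights $\tau$ and $\tau'$ have the same sign, then $X_{\tau'}$ is a subquotient of $X_\tau$. Here each of them may be a weight of either $\Kt_0$ or $\Kt_1$.
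\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:connect}]
\textit{Step 1: weights of the same class.} Let $\tau$ be the weight $\sigma_r$ of $\Kt_i$. For $m\geq1$, the vector $v_m\in X_\tau$ generates the weight $\sigma_s$ of $\Kt_{i+m}$ with $1\leq s\leq q-1$ and $s\equiv r-mc$. When $s=q-1$, the vector $v_{m-1}+v_m$ generates $\sigma_0$. This accounts for every weight $\tau'$ in the class of $\tau$, and $X_{\tau'}\subset X_\tau$ by Proposition \ref{prop:X} (2).

Repeated subtraction of $2$ runs through all classes of a given sign. It is therefore enough to find, in each class, one weight $\tau$ such that a quotient of $X_\tau$ contains some $X_{\tau'}$ whose class is smaller by $2$.

\textit{Step 2: choice of $\tau$.} If $p\in\varpi^2\OF$, take any $\tau=\sigma_r$ in the class. Otherwise $F$ is unramified over $\QQ_p$ and $f\geq2$. In that case we require
\begin{equation}\label{eqn:avoid}
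p(r-2c)\not\equiv1,2,\dots,p-1\pmod{q-1}.
\end{equation}
This can be arranged. As $\sigma_r$ runs through the weights of both $\Kt_i$ in the class, $p(r-2c)$ runs through a coset of a nonzero subgroup of $\ZZ/(q-1)$. The extreme representatives of such a coset in $[0,q-2]$ differ by at least $(q-1)/2>p-2$.

Symmetry shifts all classes by $c$, so we may assume that $\tau$ is a weight of $\Kt_0$.

\textit{Step 3: a quotient of $X_\tau$.} Let $v'\in\tau$ be a weight vector. Put $D_1=\Ind_{\It}^{\Kt_1}(Ev')$ and $v=S_1v'\in D_1$, so that $v$ has type $(2c-r,r-c)$. Choose $s\in[0,q-2]$ with $s\equiv2c-r$, and identify $v$ with a weight vector of the weight $\sigma_s$ of $\Kt_0$. Put $D_0=\tau\oplus\sigma_s$ and $D_I=Ev'\oplus Ev$. Then $H(D)$ is generated by $v'$, so it is a quotient of $X_\tau$.

Consider
$$y=w_0\sum_{\lambda\in\kk}\lambda\,j_1(u([\lambda])w)v'\in D_{x_1},\qquad y'=\sum_{\lambda\in\kk}u([\lambda])y\in H^+_1 .$$
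Since $w_0j_1(u(a))w_0^{-1}=u(-\varpi a)$, a change of variable in the first sum gives
$$u(\varpi a)y=y+\bar a\,w_0v\qquad(a\in\OF).$$
In particular $y\notin D_{e_1}$, so $y'\notin H_0^+$ by (\ref{eqn:graded}). The element $h_1(a)$ acts on $w_0^{-1}y$ by $a^{r-c-2}$. Hence $h_0(a)$ acts on $y$ and on $y'$ by $a^{r-2c-2}$. If $y'$ is fixed by $U_0$, Lemmas \ref{lem:depth} (1) and \ref{lem:smooth} (2) finish the proof.

\textit{Step 4: $y'$ is fixed by $U_0$.} For $a\in\OF$ write $a+[\lambda]=[\bar a+\lambda]+\varpi\kappa_a(\lambda)$. By Lemma \ref{lem:finite} (1) applied to $\sigma_s$,
\begin{equation}\label{eqn:carry}
(u(a)-1)y'=u([\bar a])\sum_m\Big(\sum_{\lambda\in\kk}\overline{\kappa_a(\lambda)}\,\lambda^m\Big)v^{(m)},
\end{equation}
where the digits of $m$ are at most those of $s$. Recall that $\sum_\lambda\lambda^l=0$ unless $l$ is a positive multiple of $q-1$.

We have $[\bar a]+[\lambda]-[\bar a+\lambda]\in p\OF$. If $p\in\varpi^2\OF$, it follows that $\overline{\kappa_a(\lambda)}$ is independent of $\lambda$. Then (\ref{eqn:carry}) vanishes, because $m\leq q-2$.

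If $F$ is unramified, the addition law for Witt vectors shows that $\overline{\kappa_a(\lambda)}$ is a polynomial of degree at most $p-1$ in $\lambda^{1/p}=\lambda^{p^{f-1}}$. A nonzero term in (\ref{eqn:carry}) then requires $m+bp^{f-1}=q-1$ for some $0\leq b\leq p-1$. In that case the lowest $f-1$ digits of $m$, and hence of $s$, all equal $p-1$. So $s=q-1-b'p^{f-1}$ with $1\leq b'\leq p-1$. This gives $p(r-2c)\equiv-ps\equiv b'$, contrary to (\ref{eqn:avoid}).
\end{proof}

\subsection{Merging supersingular representations}

\begin{prop}\label{prop:merge}
Let $P_1,\dots,P_n$ be finitely presented, each with a supersingular quotient of sign $\zeta$. Then they have a common supersingular quotient of sign $\zeta$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:merge}]
Choose such a quotient of $P_k$, a weight $\tau_k$ of $\Kt_0$ in it, and a weight vector $y_k\in\tau_k$. Form the spaces (\ref{eqn:balls}) from $y_k$. For large $m$, the space $B_{m-1}$ records the defining relations of $P_k$, an expression for $y_k$ in terms of the generators, and the nilpotence of $y_k$. Then $Y_k=H(D^{(m)})$ is a quotient of $P_k$, generated by the nilpotent weight vector $y_k$.

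Read $k$ modulo $n$. By Corollary \ref{cor:relations} and Proposition \ref{prop:connect}, after replacing $Y_k$ by a quotient we may assume that it contains $X_{\tau_{k+1}}$. We now have two maps
$$\iota,\ \mathrm{pr}:\bigoplus_kX_{\tau_k}\to\bigoplus_kY_k,$$
given by the injections $X_{\tau_{k+1}}\to Y_k$ and the surjections $X_{\tau_k}\to Y_k$.

Let $x\neq0$ be an $I(1)$-invariant vector in the source. By Proposition \ref{prop:X}, $\mathrm{pr}(x)$ is finite and $\iota(x)$ is not. So $(\iota-\mathrm{pr})(x)$ is not finite. It follows that $\iota-\mathrm{pr}$ is injective. A preimage of $y_1\neq0$ would then be invariant, so $y_1$ is not in the image.

The cokernel of $\iota-\mathrm{pr}$ is therefore nonzero. In it $y_{k+1}\in\langle y_k\rangle$ for all $k$, so each $y_k$ generates it. Being cyclic, it has an irreducible quotient. This is a quotient of every $P_k$, and it is supersingular because it has a nilpotent eigenvector.
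\end{proof}

\section{Families of supersingular representations}\label{sec:families}

\subsection{Admissible envelopes}
An \textit{envelope} is an admissible nilpotent representation of $\Gt$ of sign $\zeta$ which is injective as a smooth representation of each $\Kt_i$. It is then injective for $\It$ as well. The construction below follows \cite{Pa1} and \cite{BP}, with an additional step to ensure nilpotence.

\begin{prop}\label{prop:envelope}
Let $V$ be nilpotent of sign $\zeta$, and let $W\subset V$ be a finite-dimensional $\It$-stable subspace. There are an envelope $\Omega$ and injective $\Kt_i$-maps $\Kt_iW\to\Omega$ which agree on $W$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:envelope}]
After adding finitely many eigenvectors to $W$, we may assume that $L=W^{I(1)}$ is stable under $S_0$ and $S_1$. Let $C_i$ be the space of locally constant functions on $\Kt_i$ which are genuine of sign $\zeta$. It is admissible and injective. Its restriction to $\It$ is the sum of $q+1$ copies of the analogous space for $\It$, so it does not depend on $i$. For $l$ large, choose embeddings $\Kt_iW\subset C_i^l\subset C_i^{l+1}=:\Omega_i$.

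The spaces $A_i=\Omega_i^{I(1)}/L$ are isomorphic as $\It$-representations, and $S_i$ acts on $A_i$. Each type of sign $\zeta$ occurs in the kernel of $S_1$ on $A_1$, since the last copy of $C_1$ contains every weight of that sign.

On the part of $A_i$ with $r_i=0$, the operator $-S_i$ is idempotent. On the rest, $S_i^2=0$. So $A_i$ has a basis $\mathcal B_i$ of eigenvectors which is a disjoint union of three kinds of sets: singletons killed by $S_i$; singletons with $S_ib=-b$, which have $r_i=0$; and pairs $\{b,S_ib\}$ with $S_i^2b=0$.

Choose a type-preserving matching of $\mathcal B_0$ with $\mathcal B_1$. A \textit{state} is a matched pair $b=(b^0,b^1)$ together with an index $i$. If $S_ib^i\neq0$, the successor of $(b,i)$ is $(b',1-i)$, where $b'$ is the pair containing $\pm S_ib^i$. Identify $A_0$ with $A_1$ by the matching. All vectors are then nilpotent, provided that the successor map has no cycle. We show how to lower the number of cycles.

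Suppose a state $(b,i)$ with $S_ib^i=-b^i$ lies on a cycle. Then $b^{1-i}$ is in the image of $S_{1-i}$ but not in its kernel, so its type is $(0,0)$. This contradicts (\ref{eqn:type}). Hence, if $(b,1)$ lies on a cycle, then $S_0b^0=0$ and $b^1$ is not in the image of $S_1$.

Given such a $b$, choose a matched pair $a$ of the same type with $S_1a^1=0$. Replace $a$ and $b$ by the pairs $(b^0,a^1)$ and $(a^0,b^1)$. The first new pair is killed by both operators, so it lies on no cycle. For the second new pair, the state with index $0$ has no predecessor, and the state with index $1$ leads along the old cycle to the first new pair. So every cycle of the new matching is an old cycle, and at least one old cycle has disappeared. We may therefore assume that there are no cycles.

The group $\It/I(1)$ has order prime to $p$. So the isomorphism $A_0\to A_1$ lifts to an $\It$-isomorphism $\Omega_0^{I(1)}\to\Omega_1^{I(1)}$ which is the identity on $L$. Extend it by the identity on $W$, and then by injectivity to an $\It$-map $\Omega_0\to\Omega_1$. This map is injective, and its image is a direct summand containing all invariants, so it is bijective. It glues the two actions into an action of $\Kt_0*_{\It}\Kt_1$. The resulting representation is nilpotent, because both $L$ and the quotient of the invariants by $L$ are.
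\end{proof}

\subsection{Deformation of the gluing}
Fix $P_1,\dots,P_n$ as in Proposition \ref{prop:merge}. A \textit{good pair} $(\Omega,v)$ consists of an envelope and an eigenvector in it such that:
\begin{enumerate}
\item[(G1)] each weight $\tau$ of sign $\zeta$, of either $\Kt_i$, has a chosen copy in $\Omega$, with a weight vector $v_\tau$ such that $\alpha_\tau v_\tau=v$ for some $\alpha_\tau\in E[\Gt]$;
\item[(G2)] $\langle v\rangle$ is a quotient of every $P_k$.
\end{enumerate}
Let $\mathcal M_N$ be the category of $E$-vector spaces $M$ equipped with $N$ automorphisms $z_1,\dots,z_N$.

\begin{prop}\label{prop:deform}
Let $(\Omega,v)$ be a good pair such that $\langle v\rangle$ contains a direct sum of $N$ irreducible representations. For $M\in\mathcal M_N$ there is a nilpotent representation $\Omega_M$ of $\Gt$ on $\Omega\otimes M$, functorial in $M$ and with $\It$ acting through the first factor, which has the following properties. Write $\cV(M)$ for the subrepresentation generated by $v\otimes M$.
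\begin{enumerate}
\item For $0\neq m\in M$, the representation $\langle v\otimes m\rangle$ is a quotient of every $P_k$. If $\dim M=1$, then $(\Omega_M,v\otimes m)$ is a good pair, with the same elements $\alpha_\tau$.
\item Each nonzero subrepresentation of $\Omega_M$ meets $v\otimes M$ in $v\otimes M'$, where $M'\neq0$ is stable under $z_1,\dots,z_N$.
\item The functor $\cV$ is fully faithful.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:deform}]
Since $\Omega$ is admissible, its socle is a finite sum $\pi_1\oplus\dots\oplus\pi_s$ of irreducible admissible representations. These are supersingular and have only scalar endomorphisms. We may assume that $\pi_1,\dots,\pi_N\subset\langle v\rangle$, and we put $z_j=1$ for $j>N$. Write $j\sim l$ if $\pi_j\cong\pi_l$. Choose eigenvectors $y_j\in\pi_j$ such that $y_j$ corresponds to $y_l$ under an isomorphism whenever $j\sim l$.

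\textit{Step 1: reaching the socle.} Let $L\neq0$ be a subspace of $\Omega^{I(1)}$, with basis $\omega_1,\dots,\omega_e$. By admissibility, the subrepresentation of $\Omega^e$ generated by $(\omega_1,\dots,\omega_e)$ contains an irreducible one. The latter is the image of some $\pi_j$. Choose $\alpha\in E[\Gt]$ carrying $(\omega_1,\dots,\omega_e)$ to the image of $y_j$. Then
$$0\neq\alpha L\subset\bigoplus_{l\sim j}Ey_l .$$
Iterating on kernels gives a flag $\Omega^{I(1)}=L_0\supsetneq L_1\supsetneq\dots\supsetneq0$ and elements $\alpha_1,\alpha_2,\dots$ of $E[\Gt]$. The restriction of $\alpha_k$ to $L_{k-1}$ has kernel $L_k$, and its image lies in the span of the $y_l$ of one equivalence class.

\textit{Step 2: the deformed action.} For each $j\leq s$ we shall choose an index $i(j)\in\{0,1\}$ and an $\It$-endomorphism $\theta_j$ of $\Omega$, independently of $M$. The map $\theta_j$ will vanish on $\Omega^{I(1)}$ and on $\pi_l$ for all $l\neq j$. Given these, put
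$$\Phi_i=1+\sum_{i(j)=i}\theta_j\otimes z_j\in\End_{\It}(\Omega\otimes M).$$
The map $\Phi_i-1$ kills the $I(1)$-invariants, so it lowers the $I(1)$-socle filtration and is locally nilpotent. Thus $\Phi_i$ is invertible. Let $g\in\Kt_i$ act by
$$g*\omega=\Phi_i^{-1}(g\otimes1)\Phi_i\,\omega .$$
Both actions restrict to the original action of $\It$, so they define a smooth genuine representation $\Omega_M$ of $\Gt$.

If all $\theta_j$ vanish on $\Kt_0W+\Kt_1W$, then for each $m\in M$ the map $\omega\mapsto\omega\otimes m$ is $\Kt_i$-equivariant on $\Kt_iW$. By Lemma \ref{lem:record}, any finite set of equations in $\Omega$ therefore \textit{persists} in $\Omega_M$ after tensoring with $m$, provided that all $\theta_j$ vanish on a suitable finite-dimensional subspace. We require the following to persist:
\begin{itemize}
\item the values of $S_0$, $S_1$ and the $\alpha_k$ on $\Omega^{I(1)}$;
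\item the chosen copies of the weights, and the equations $\alpha_\tau v_\tau=v$;
\item the relations of each $P_k$, and equations expressing the images of its generators and $v$ in terms of each other;
\item equations $\gamma_jv=y_j$ for $j\leq N$, with $\gamma_j\in E[\Gt]$.
\end{itemize}
Then $\Omega_M$ is nilpotent. Also (1) holds, since $\Phi_i$ identifies $\Omega_M|_{\Kt_i}$ with $\Omega\otimes M$.

\textit{Step 3: choice of $\theta_j$.} We construct $\theta_j$, for $j=1,\dots,s$ in turn, together with $\beta_j\in E[\Gt]$ such that $\beta_jy_j=0$ in $\Omega$ and
\begin{equation}\label{eqn:beta}
\beta_j*(y_j\otimes m)=v\otimes z_jm,\qquad\beta_j*(y_l\otimes m)=0\quad\text{for }l>j,\ l\sim j .
\end{equation}
For $l\sim j$ we have $\beta_jy_l=0$ in $\pi_l$, and only $\theta_l$ can be nonzero on $\pi_l$. So the second condition is met by requiring $\theta_l$, which is chosen later, to vanish on one more finite-dimensional subspace.

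Altogether, $\theta_j$ must vanish on an $\It$-stable subspace $B'$ which is the sum of $\bigoplus_{l\neq j}\pi_l$ and a finite-dimensional space. Hence $B'\cap\pi_j$ is finite-dimensional. Form the spaces (\ref{eqn:balls}) from $y_j\in\pi_j$. By Corollary \ref{cor:relations} there is $e\geq1$ with $B'\cap\pi_j\subset B_{e-1}$ and $R_e\neq0$. Put $i=i(j)\equiv e+1$, and choose a weight $\tau\subset R_e$ of $\Kt_i$. By injectivity, an isomorphism from $\tau$ to its chosen copy in $\Omega$ extends to a $\Kt_i$-map
$$\psi:\Ind_{\It}^{\Kt_i}(B_e/B_{e-1})\to\Omega .$$
Define $\theta_j$ to be zero on $B'$, and put $\theta_j(b)=\psi(1\otimes\bar b)$ for $b\in B_e$. These rules agree on the intersection, and $\theta_j$ vanishes on $B_{e-1}$. Extend $\theta_j$ to $\Omega$ by $\It$-injectivity.

Write the weight vector of $\tau\subset R_e$ which maps to $v_\tau$ as $\sum_ag_a\otimes\bar b_a$, with $g_a\in\Kt_i$ and $b_a\in B_e$. Then $\sum_ag_ab_a\in B_{e-1}$. After adding one term with $b_a\in B_{e-1}$, we have
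\begin{equation}\label{eqn:rel}
\sum_ag_ab_a=0,\qquad\sum_ag_a\theta_j(b_a)=v_\tau .
\end{equation}
Write $b_a=\xi_ay_j$, where $\xi_a$ is a linear combination of words $k_ek_{e-1}\cdots k_0$ with $k_l\in\Kt_l$. When such a word is applied to $y_j$, the letters $k_l$ with $l\equiv i$ act only within $B_{e-1}$, and $\Phi_i$ is the identity on $B_{e-1}\otimes M$. The other letters act within $\pi_j$, and $\Phi_{1-i}$ is the identity on $\pi_j\otimes M$. Thus $\xi_a*(y_j\otimes m)=b_a\otimes m$. By (\ref{eqn:rel}),
$$\Big(\sum_ag_a\xi_a\Big)*(y_j\otimes m)=\Phi_i^{-1}\sum_a\big(g_ab_a\otimes m+g_a\theta_j(b_a)\otimes z_jm\big)=v_\tau\otimes z_jm .$$
So $\beta_j=\alpha_\tau\sum_ag_a\xi_a$ has the required properties.

\textit{Step 4: two families of operators.} First, for $j\leq N$,
\begin{equation}\label{eqn:z}
(\beta_j\gamma_j)*(v\otimes m)=v\otimes z_jm .
\end{equation}
Second, for each nonzero subspace $L\subset\Omega^{I(1)}$ there are $\gamma\in E[\Gt]$, a nonzero linear form $\ell$ on $L$ and an index $j$ such that, for all $M$,
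\begin{equation}\label{eqn:key}
\gamma*(\omega\otimes m)=\ell(\omega)\,v\otimes z_jm\qquad(\omega\in L,\ m\in M).
\end{equation}
To see this, take the least $k$ with $L\not\subset L_k$. For $\omega\in L$, write $\alpha_k\omega=\sum_l\ell_l(\omega)y_l$, where $l$ runs over one equivalence class. Let $j$ be the least index with $\ell_j\neq0$. By (\ref{eqn:beta}) we may take $\gamma=\beta_j\alpha_k$ and $\ell=\ell_j$.

\textit{Step 5: proof of (2).} A nonzero subrepresentation contains a nonzero $\eta\in\Omega^{I(1)}\otimes M$. Let $L$ be minimal with $\eta\in L\otimes M$, and apply (\ref{eqn:key}). By minimality $(\ell\otimes1)\eta\neq0$, so $\gamma*\eta$ is a nonzero element of $v\otimes M$. The stability of $M'$ follows from (\ref{eqn:z}).

\textit{Step 6: proof of (3).} Faithfulness is clear. Let $\phi:\cV(M)\to\cV(M')$ be a $\Gt$-map. Let $L\subset\Omega^{I(1)}$ be minimal subject to $v\in L$ and $\phi(v\otimes M)\subset L\otimes M'$. Applying (\ref{eqn:key}) for both $M$ and $M'$ gives
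$$\ell(v)\,\phi(v\otimes z_jm)=v\otimes z_j\big((\ell\otimes1)\phi(v\otimes m)\big).$$
If $\ell(v)=0$, then $\ker\ell$ satisfies both conditions imposed on $L$, contradicting minimality. So $\ell(v)\neq0$. As $z_j$ is surjective, $\phi(v\otimes M)\subset v\otimes M'$. Thus $\phi(v\otimes m)=v\otimes\phi_0(m)$ for a linear map $\phi_0$. By (\ref{eqn:z}), $\phi_0$ commutes with $z_1,\dots,z_N$, and $\phi=\cV(\phi_0)$.
\end{proof}

\section{Proof of the classification theorem}

\begin{proof}[Proof of the classification theorem]
Part (1) is Theorem \ref{thm:dichotomy}. Part (2) is Theorem \ref{thm:qp}, apart from the count. Represent $c$ in $[1,p-2]$. There are $c+1$ pairs with $r_0+r_1=c$ and $p-c$ pairs with $r_0+r_1=c+p-1$, for a total of $p+1$.

For (3), add to the list $P_1,\dots,P_n$ all the modules $\pi_i(r,0)$ of sign $\zeta$. They are finitely presented, nonzero and cyclic, so they have supersingular quotients. By Proposition \ref{prop:merge}, the enlarged list has a common supersingular quotient $\pi$, which contains every weight of sign $\zeta$. Let $v\in\pi$ be an eigenvector. As $\pi$ is irreducible, conditions (G1) and (G2) hold in $\pi$, and they are expressed by finitely many equations. Apply Proposition \ref{prop:envelope} to a subspace recording these equations. This gives a good pair $(\Omega,v)$.

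The admissible representation $\langle v\rangle\subset\Omega$ has an irreducible subrepresentation, so Proposition \ref{prop:deform} applies with $N=1$. Given any $N$, take one-dimensional objects $M_1,\dots,M_N$ of $\mathcal M_1$ on which $z_1$ acts by distinct scalars. We obtain good pairs $(\Omega_{M_l},v)$ in which $v$ generates pairwise nonisomorphic irreducible representations. Put $\Omega'=\bigoplus_l\Omega_{M_l}$ and $v'=(v,\dots,v)$. Then $\langle v'\rangle$ is the direct sum of these $N$ irreducible representations, and each $P_k$ maps onto it. The diagonal copies of the weights satisfy (G1). So $(\Omega',v')$ is a good pair to which Proposition \ref{prop:deform} applies with the given $N$.

Take $N$ to be twice the rank of $\Gamma$. View an $E[\Gamma]$-module as an object of $\mathcal M_N$ by means of the free generators and their inverses. Proposition \ref{prop:deform} (3) gives a fully faithful functor $\cV$. Property (a) follows from
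$$v'\otimes M\subset\cV(M)^{I(1)}\subset(\Omega')^{I(1)}\otimes M .$$
If $M$ is irreducible, then so is $\cV(M)$, by Proposition \ref{prop:deform} (2). If $M'$ is a nonzero proper submodule of $M$, then $\cV(M')\subset\Omega'\otimes M'$ is a nonzero proper subrepresentation of $\cV(M)$. This proves (b). Property (c) follows from Proposition \ref{prop:deform} (1) and our enlargement of the list.
\end{proof}

Part (3) of the next corollary should be compared with the theorem of Le and Singh \cite{LS} for $GL_n(F)$ with $p>7$.

\begin{cor}\label{cor:final}\mbox{}
\begin{enumerate}
\item For every $F$, each $\pi_i(r,0)$ has an irreducible admissible quotient. If $F=\QQ_p$, all irreducible genuine representations are admissible.
\item Let $F\neq\QQ_p$ and $e\geq1$. Some irreducible admissible representation contains every weight of sign $\zeta$, of both $\Kt_0$ and $\Kt_1$, with multiplicity at least $e$.
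\item Let $F\neq\QQ_p$. Every division $E$-algebra of at most countable dimension, and in particular $E$, is the endomorphism algebra of a nonadmissible irreducible genuine representation.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:final}]
(1) This is immediate from the classification theorem and Proposition \ref{prop:ps}.

(2) For each weight $\tau$ of sign $\zeta$, the theorem provides $e$ nonisomorphic admissible supersingular representations containing $\tau$. Let $y_1,\dots,y_e$ be the corresponding weight vectors. By the Jacobson density theorem there are $\alpha_l\in E[\Gt]$ with $\alpha_ly_k=\delta_{lk}y_k$. Let $P_{\tau,k}$ be the quotient of $X_\tau$ by the relations $\alpha_lv_0=\delta_{lk}v_0$, $1\leq l\leq e$. The theorem gives a common irreducible admissible quotient of all the $P_{\tau,k}$. In it, for each $\tau$, the operators $\alpha_l$ show that the $e$ images of $v_0$ are linearly independent.

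(3) Let $\Delta$ be the opposite of the given algebra, and let $M$ be the right $\Delta$-vector space with basis $(b_l)_{l\in\ZZ}$. Choose nonzero elements $a_l\in\Delta$ which span $\Delta$ over $E$. Let the free group of rank three act by the following $\Delta$-linear maps: the shift $b_l\mapsto b_{l+1}$; the map $b_l\mapsto b_la_l$; and the map which multiplies $b_0$ by an element of $E\setminus\{0,1\}$ and fixes the other $b_l$. The image of the group algebra contains all finitely supported matrices over $\Delta$. So $M$ is irreducible and infinite-dimensional, with endomorphism algebra $\Delta^{\mathrm{op}}$. Now take $\cV(M)$.
\end{proof}

\end{document}
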